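\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ad}{\operatorname{ad}}
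\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{Infinite depth and change of fiber functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle two problems on finite-dimensional Hopf algebras, one about depth and one about fiber functors. First, a Hopf subalgebra can have infinite depth, which answers a question of Boltje--Danz--K\"ulshammer and Kadison. This happens over every field, for the standard inclusions $u_q(\fsl_r)\subset u_q(\fsl_m)$ with $3\le r<m$, and for a $32$-dimensional Hopf algebra inside its Drinfeld double. Second, the order of the antipode depends on the fiber functor, even over $\mathbb C$, which answers a question of Negron--Ng. An explicit twist turns an antipode of order four into one whose order is any prescribed multiple of four. The trace of $S^n$, a known tensor invariant for $n=1,2$, fails to be invariant for every positive multiple $n$ of three or four.
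\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ghosh and Palcoux \cite{GP} extended the Ocneanu--Szyma\'nski theorem beyond semisimplicity: in a finite tensor category, a connected tensor-generating algebra of depth at most two yields a fiber functor, and hence a Hopf algebra. Two further facts accompany this reconstruction in the complex semisimple case. Every inclusion of Hopf algebras has finite depth, and the order of the antipode is the same for all fiber functors. Whether these facts hold without semisimplicity has been asked in \cite{BDK,Kadison} and in \cite{NN}, respectively. We prove that both fail.

We work over a field $k$. Modules and Hopf algebras are finite-dimensional, apart from the auxiliary algebras in Sections~\ref{sec:algebras} and~\ref{sec:quantum}. The tensor category of left modules over a Hopf algebra $K$ is denoted by $\Rep(K)$, its Drinfeld double by $D(K)$, and its antipode by $S$.

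\subsection{The two questions}
An inclusion of algebras $R\subset K$ has \emph{finite depth} \cite{BDK} if
\begin{equation}\label{eq:depth}
K^{\otimes_R(n+1)}\in\add\bigl(K^{\otimes_R n}\bigr)
\quad\text{as $R$-bimodules, for some $n\ge1$.}
\end{equation}
Here $\add(M)$ consists of the direct summands of the modules $M^{\oplus s}$. The other usual versions of finite depth retain the action of $K$ on one or both sides, and they imply \eqref{eq:depth}. The \emph{finite depth problem} asks whether \eqref{eq:depth} holds for every Hopf subalgebra of a finite-dimensional Hopf algebra.

A quantity attached to a Hopf algebra $K$ is a \emph{gauge invariant} if it depends only on the tensor category $\Rep(K)$, and so not on the fiber functor. In characteristic zero, $\Tr(S)$ is a gauge invariant by \cite{KMN}, and $\Tr(S^2)$ is one by the Larson--Radford theorems \cite{LR}. The \emph{antipode problem} \cite{NN} asks whether, in characteristic zero, all the traces $\Tr(S^n)$ are gauge invariants, and in particular whether the order of $S$ is one.

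\subsection{The answers}
Suppose that $k$ contains a primitive $N$th root of unity, with $N\ge2$. Section~\ref{sec:algebras} presents Hopf algebras $H_N\subset U_N$ of dimensions $8N^2$ and $16N^2$.

\begin{theorem}[Infinite depth]\label{thm:depth}
Over every field there is an inclusion of finite-dimensional Hopf algebras of infinite depth. Moreover:
\begin{enumerate}
\item $H_N\subset D(H_N)$ has infinite depth. The canonical algebra in the Drinfeld center of $\Rep(H_N)$ is a connected Frobenius algebra of infinite depth in the sense of \cite{GP}.
\item If $q\in\mathbb C$ is a root of unity of odd order $\ell\ge3$ and $3\le r<m$, then the standard inclusion of small quantum groups $u_q(\fsl_r)\subset u_q(\fsl_m)$ has infinite depth.
\end{enumerate}
\end{theorem}

\begin{theorem}[Change of fiber functor]\label{thm:antipode}
Let $\operatorname{char}k\ne2$. The antipode of $U_N$ has order $4$, and $U_N$ has a Drinfeld twist whose antipode has order $2\lcm(2,N)$. Over $\mathbb C$ the following hold.
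\begin{enumerate}
\item Given positive multiples $m_1,\dots,m_s$ of four, there is a finite tensor category with $s$ fiber functors whose Hopf algebras have antipodes of orders $m_1,\dots,m_s$.
\item If $n>0$ is divisible by three or by four, then $\Tr(S^n)$ is not a gauge invariant.
\end{enumerate}
\end{theorem}

Invariance therefore fails at $n=3$, the first exponent not covered by \cite{KMN,LR}. We do not decide the invariance of $\Tr(S^n)$ for the exponents $n\ge5$ that are divisible by neither three nor four.

\subsection{Historical context}
Boltje, Danz and K\"ulshammer \cite{BDK} proved that inclusions of finite group algebras have finite depth in every characteristic. Kadison \cite{Kadison} showed that a Hopf subalgebra has finite depth exactly when its quotient module is algebraic, which covers the semisimple case and the case of finite representation type. Hernandez, Kadison and Young \cite{HKY} gave further positive cases, and Hernandez, Kadison and Lopes \cite{HKL} computed the finite depth of a Taft algebra in its double. We use one direction of Kadison's criterion. To show that a module is not algebraic, we compare the degrees in which two nilpotent operators fail to act freely. For operators of square zero this is Margolis homology, which Adams and Priddy \cite{AP} used to study invertible modules. Archer \cite{Archer} studied related tensor powers for dihedral $2$-groups.

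Negron and Ng \cite{NN} solved the antipode problem positively for Hopf algebras with the Chevalley property. Negron \cite{Negron} did so for the Belavin--Drinfeld twists of small quantum groups. The problem belongs to characteristic zero, since in characteristic $p$ Jordanian twists of restricted enveloping algebras are available \cite{Grunspan}.

The ingredients of our counterexample come from quantum supergroups. The algebra $H_N$ is the bosonization of a Nichols algebra of super type $A$ \cite{AA}, and $U_N$ is a bosonized parabolic subalgebra of a small quantum $\fsl(2|1)$. The twist is the odd reflection of Khoroshkin and Tolstoy \cite{KT}; reflections of Nichols algebras are treated categorically in \cite{HS,BLS}. The new point is that such a reflection changes the order of the antipode. This parallels the dependence of the Weyl vector of a Lie superalgebra on the Borel subalgebra.

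\smallskip\noindent\emph{Organization.}
Section~\ref{sec:prelim} collects the definitions and reduces depth to tensor powers. Section~\ref{sec:algebras} constructs $H_N$ and $U_N$. Section~\ref{sec:double} treats the double, and Section~\ref{sec:quantum} treats small quantum groups and proves Theorem~\ref{thm:depth}. Section~\ref{sec:twist} computes the twist. Section~\ref{sec:traces} proves Theorem~\ref{thm:antipode} and returns to algebras of depth two.

\section{Definitions and elementary reductions}\label{sec:prelim}

\subsection{Algebraic modules}
\begin{definition}
A module $V$ over a Hopf algebra is \emph{algebraic} if only finitely many isomorphism classes of indecomposable modules occur as direct summands of the powers $V^{\otimes n}$, $n\ge1$.
\end{definition}

By the Krull--Schmidt theorem, a direct summand of an algebraic module is algebraic, and so is its restriction to a Hopf subalgebra. We include the proof of the implication from \cite{Kadison} that we need.

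\begin{proposition}[Kadison]\label{prop:kadison}
If a Hopf subalgebra $R\subset K$ has finite depth, then $K\otimes_Rk$ and $\Hom_R(K,k)$ are algebraic $R$-modules.
\end{proposition}
\begin{proof}
Let $\Ind=K\otimes_R-$ and $\Coind=\Hom_R(K,-)$ be the two adjoints of restriction. For $K$-modules $M$ and $X$, duality gives natural isomorphisms
\begin{align*}
\Hom_K(\Ind(k)\otimes M,X)&\cong\Hom_R(k,X\otimes M^*)\cong\Hom_R(M,X),\\
\Hom_K(X,\Coind(k)\otimes M)&\cong\Hom_R(X\otimes{}^*\!M,k)\cong\Hom_R(X,M).
\end{align*}
Hence $\Ind\Res M\cong\Ind(k)\otimes M$ and $\Coind\Res M\cong\Coind(k)\otimes M$. By induction on $j$ we obtain isomorphisms of $R$-modules
\[
\Ind(k)^{\otimes j}\cong K^{\otimes_Rj}\otimes_Rk,
\qquad
\Coind(k)^{\otimes j}\cong\Hom_R(K^{\otimes_Rj},k).
\]
Condition \eqref{eq:depth} implies $K^{\otimes_Rj}\in\add(K^{\otimes_Rn})$ for all $j\ge n$. Both right-hand sides are additive in the bimodule $K^{\otimes_Rj}$. So no new indecomposable summand appears after the $n$th power.
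\end{proof}

\subsection{The canonical algebra}\label{sec:canonical}
Let $H$ be a Hopf algebra, and let $\mathcal Z$ be its tensor category of left Yetter--Drinfeld modules. This is the Drinfeld center of $\Rep(H)$. It is equivalent to $\Rep(D(H))$, compatibly with restriction to $H$.

The \emph{canonical algebra} $A\in\mathcal Z$ is the algebra $H$, with coaction $\Delta$ and with the adjoint action
\[
\ad(h)(a)=h_{(1)}aS(h_{(2)}).
\]
We write $H_{\ad}$ for its underlying $H$-module. Composition with the counit gives
\begin{equation}\label{eq:adjunction}
\Hom_{\mathcal Z}(M,A)\cong\Hom_H(M,k);
\end{equation}
the inverse sends $\varphi$ to $m\mapsto m_{(-1)}\varphi(m_{(0)})$. Taking $M=k$ shows that $A$ is \emph{connected}, that is, $\Hom_{\mathcal Z}(k,A)=k$.

In the sense of \cite[\S3.2]{GP}, an algebra $A$ in a finite tensor category $\C$ has finite depth if the objects $A^{\otimes j}\in\C$ and the right modules $A^{\otimes j}\otimes A\in\C_A$ have altogether finitely many indecomposable summands up to isomorphism.

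\begin{corollary}\label{cor:adjoint}
If $H_{\ad}$ is not algebraic, then the inclusion $H\subset D(H)$ and the algebra $A\in\mathcal Z$ both have infinite depth.
\end{corollary}
\begin{proof}
By \eqref{eq:adjunction} we have $A\cong\Coind(k)$, so Proposition~\ref{prop:kadison} gives the first assertion. If the powers of $A$ had finitely many indecomposable summands in $\mathcal Z$, restricting those summands to $H$ would show that $H_{\ad}$ is algebraic.
\end{proof}

\subsection{Twists}
A \emph{twist} of a Hopf algebra $K$ is an invertible element $J\in K\otimes K$ such that $(\eps\otimes\id)(J)=(\id\otimes\eps)(J)=1$ and
\begin{equation}\label{eq:twist}
(J\otimes1)\,(\Delta\otimes\id)(J)=(1\otimes J)\,(\id\otimes\Delta)(J).
\end{equation}
Write $\Ad(a)(h)=aha^{-1}$. The algebra $K$ with coproduct $h\mapsto J\Delta(h)J^{-1}$ is a Hopf algebra $K^J$. The element $Q$ below is invertible, and the antipode of $K^J$ is
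\begin{equation}\label{eq:twisted-antipode}
S_J=\Ad(Q)\circ S,\qquad Q=\sum J_1S(J_2),\quad\text{where }J=\sum J_1\otimes J_2;
\end{equation}
see \cite[Theorem~2.3.4]{Majid}. The tensor categories $\Rep(K)$ and $\Rep(K^J)$ are equivalent. Thus $K$ and $K^J$ are the Hopf algebras of two fiber functors on one tensor category.

\section{Two families of Hopf algebras}\label{sec:algebras}

Fix $N\ge2$ and a primitive $N$th root of unity $q\in k$. We use the standard fact that a bialgebra is a Hopf algebra if it is generated by a group of grouplike elements and by elements that are skew-primitive with respect to that group.

\subsection{The algebra $H_N$}
Let $\Gamma=\langle\sigma\rangle\times\langle t\rangle$, where $\sigma$ has order $2$ and $t$ has order $N$. Let $H=H_N$ be generated by $k\Gamma$ and by elements $x,y$, subject to
\begin{gather}
\sigma x=-x\sigma,\quad \sigma y=-y\sigma,\quad tx=xt,\quad ty=qyt,\quad x^2=y^2=0,\label{eq:H1}\\
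(xy)^N+(yx)^N=0.\label{eq:H2}
\end{gather}
Let $B\subset H$ be the subalgebra generated by $x$ and $y$.

\begin{proposition}\label{prop:H}
The algebra $H$ is a Hopf algebra in which the elements of $\Gamma$ are grouplike and
\[
\Delta(x)=x\otimes1+\sigma t\otimes x,\qquad
\Delta(y)=y\otimes1+\sigma\otimes y.
\]
We have $H=\bigoplus_{\gamma\in\Gamma}B\gamma$. A basis of $B$ consists of the alternating words in $x,y$ of length less than $2N$, together with $(xy)^N$. In particular $\dim H=8N^2$.
\end{proposition}
\begin{proof}
First impose only \eqref{eq:H1}. The result is the skew group algebra of $\Gamma$ over $k\langle x,y\rangle/(x^2,y^2)$, and the latter algebra has the alternating words as a basis. The coproduct respects \eqref{eq:H1}. For the two squares this holds because $\sigma t$ anticommutes with $x$ and $\sigma$ anticommutes with $y$.

Put $z=xy+yx$. This element commutes with $x$, $y$ and $\sigma$, and $tz=qzt$. Also $z^j=(xy)^j+(yx)^j$ for $j\ge1$. Expanding the coproduct gives $\Delta(z)=P_1+P_2+P_3$, where
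\[
P_1=z\otimes1,\qquad P_2=(1-q)\,y\sigma t\otimes x,\qquad P_3=t\otimes z.
\]
These elements satisfy $P_jP_i=qP_iP_j$ for $i<j$, and $P_2^2=0$. Two applications of the $q$-binomial theorem yield
\[
\Delta(z^N)=P_1^N+P_2^N+P_3^N=z^N\otimes1+1\otimes z^N.
\]
So \eqref{eq:H2} defines a quotient bialgebra, which is a Hopf algebra. The element $z^N$ is central. Its products with the nonempty alternating words are exactly the alternating words of length greater than $2N$. This gives the stated basis, which has $4N$ elements.
\end{proof}

\subsection{The algebra $U_N$}
Let $U=U_N$ be obtained from $H$ by adjoining an element $e$, subject to
\begin{equation}\label{eq:U}
e\sigma=-\sigma e,\quad et=te,\quad ey=ye,\quad ex-xe=\sigma-\sigma t,\quad e^2=0.
\end{equation}

\begin{proposition}\label{prop:U}
The algebra $U$ is free over $H$ with basis $1,e$. It is a Hopf algebra containing $H$, with $\Delta(e)=1\otimes e+e\otimes\sigma$. Its antipode satisfies
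\begin{equation}\label{eq:S}
S(x)=x\sigma t^{-1},\qquad S(y)=y\sigma,\qquad S(e)=-e\sigma,\qquad S^2=\Ad(\sigma).
\end{equation}
\end{proposition}
\begin{proof}
Let $\alpha$ be the algebra automorphism of $H$ that sends $\sigma$ to $-\sigma$ and fixes $t,x,y$. We claim that there is a linear map $\delta:H\to H$ with
\[
\delta(hh')=\alpha(h)\delta(h')+\delta(h)h',\qquad
\delta(x)=c:=\sigma-\sigma t,\qquad \delta(\sigma)=\delta(t)=\delta(y)=0.
\]
Only the relations that involve $x$ need to be checked. We have
\[
\delta(\sigma x+x\sigma)=-\sigma c+c\sigma=0,\qquad
\delta(tx-xt)=tc-ct=0,\qquad
\delta(x^2)=xc+cx=0.
\]
Furthermore $\delta(z)=cy+yc=(q-1)y\sigma t$, so that $\delta(z)z=qz\delta(z)$. Therefore
\[
\delta(z^N)=(1+q+\dots+q^{N-1})\,z^{N-1}\delta(z)=0,
\]
which proves the claim. The first four relations in \eqref{eq:U} thus define the Ore extension $H[e;\alpha,\delta]$. In it $e^2$ is central, since $e^2x-xe^2=ec+ce=0$. Hence $U=H\oplus He$ is free over $H$.

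The element $e\otimes\sigma$ commutes with $\sigma t\otimes x$ and with $\sigma\otimes y$. It follows that $[\Delta(e),\Delta(y)]=0$ and
\[
[\Delta(e),\Delta(x)]=\sigma t\otimes c+c\otimes\sigma
=\sigma\otimes\sigma-\sigma t\otimes\sigma t=\Delta(c).
\]
Also $\Delta(e)^2=e\otimes(e\sigma+\sigma e)=0$, and the relations with $\sigma$ and $t$ are visibly preserved. With $\eps(e)=0$, this makes $U$ a Hopf algebra. The antipode axiom gives the first three formulas in \eqref{eq:S}. They show that $S^2$ fixes $\Gamma$ and negates $x$, $y$ and $e$.
\end{proof}

\section{From two differentials to infinite depth}\label{sec:double}

We produce large indecomposable summands by showing that a single summand must occupy two distant degrees. All gradings are by $\mathbb Z$.

\subsection{A criterion}
\begin{lemma}\label{lem:graded}
Let $R$ be a finite-dimensional graded algebra generated by homogeneous elements with degrees in $[-d,d]$, where $d\ge1$. Let $W$ be indecomposable as a graded $R$-module, with $W_i\ne0$ and $W_j\ne0$. Then $W$ is indecomposable as an $R$-module, and $\dim W>|i-j|/d$.
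\end{lemma}
\begin{proof}
The first assertion is \cite[Theorem~3.2]{GG}. If two consecutive occupied degrees of $W$ differed by more than $d$, the parts of $W$ on the two sides of the gap would both be graded submodules. So there is no such gap, and the bound follows.
\end{proof}

For a homogeneous operator $x$ of square zero on a graded space $M$, let $h(M,x)$ be the graded space $\ker x/\operatorname{im}x$.

\begin{proposition}[Two differentials]\label{prop:criterion}
Let $R$ be a graded Hopf algebra generated in degrees $0$ and $1$. Let $x,y\in R$ be homogeneous, with $x^2=y^2=0$ and
\[
\Delta(x)=x\otimes1+a\otimes x,\qquad\Delta(y)=y\otimes1+b\otimes y
\]
for grouplike elements $a,b$ of degree zero. Let $V$ be a graded module such that $h(V,x)$ and $h(V,y)$ are one-dimensional and lie in different degrees. Then $V^{\otimes n}$ has an indecomposable summand of dimension greater than $n$, for every $n\ge1$. In particular $V$ is not algebraic.
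\end{proposition}
\begin{proof}
\emph{Step 1: homology is multiplicative.}
Let $M,M'$ be graded modules. As a graded $k[x]/(x^2)$-module, $M'$ is a sum of trivial modules $km'$ and free modules $km'\oplus kxm'$. A trivial summand contributes a shifted copy of $(M,x)$ to $M\otimes M'$. For a free summand,
\[
x(m\otimes m')=xm\otimes m'+am\otimes xm'.
\]
Since $a$ is invertible, $x$ is injective on $M\otimes m'$. Its rank on $M\otimes(km'\oplus kxm')$ is then at least half the dimension, so its homology there is zero. We conclude that
\[
h(M\otimes M',x)\cong h(M,x)\otimes h(M',x)
\]
as graded spaces. The same holds for $y$.

\smallskip\noindent\emph{Step 2: one summand carries both homologies.}
Let $i\ne j$ be the degrees of $h(V,x)$ and $h(V,y)$. By Step~1, the two homologies of $V^{\otimes n}$ are one-dimensional, in degrees $ni$ and $nj$. Decompose $V^{\otimes n}$ into indecomposable graded modules, and let $W$ be the summand with $h(W,x)\ne0$. For an operator of square zero, the dimension of the homology has the same parity as the dimension of the space. So $\dim W$ is odd, and therefore $h(W,y)\ne0$. It follows that $W_{ni}\ne0$ and $W_{nj}\ne0$. Now apply Lemma~\ref{lem:graded} with $d=1$.
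\end{proof}

\subsection{The adjoint module of $H_N$}
\begin{proposition}\label{prop:adjoint}
For $H=H_N$, the module $H_{\ad}$ is not algebraic, and the canonical algebra $A\in\mathcal Z$ is Frobenius.
\end{proposition}
\begin{proof}
\emph{Step 1: decomposition.}
Each $B\gamma$ is stable under the adjoint action, so $B$ is a direct summand of $H_{\ad}$. If $w$ is a word with $i$ letters $x$ and $j$ letters $y$, then
\[
\ad(x)w=xw-(-1)^{i+j}q^j\,wx,\qquad
\ad(y)w=yw-(-1)^{i+j}\,wy.
\]
For $1\le j\le N$ put
\[
x_j=x(yx)^{j-1},\qquad y_j=y(xy)^{j-1},\qquad p_j=(xy)^j+q^j(yx)^j.
\]
Relation \eqref{eq:H2} says that $p_N=z^N=0$. For $j<N$ we have $q^j\ne1$, so $p_j$ and $z^j$ form a basis of the span of $(xy)^j$ and $(yx)^j$. The formulas above give
\begin{align*}
\ad(x)y_j&=p_j,&\ad(y)y_j&=0,&\ad(x)p_j&=0,&\ad(y)p_j&=(1-q^j)y_{j+1},\\
\ad(y)x_j&=z^j,&\ad(x)x_j&=0,&\ad(y)z^j&=0,&\ad(x)z^j&=(1-q^j)x_{j+1},
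\end{align*}
where $j<N$ in the last column. All these vectors are eigenvectors for $\Gamma$. We obtain a decomposition into submodules
\begin{equation}\label{eq:decomposition}
B=k1\oplus V\oplus V'\oplus k(xy)^N.
\end{equation}
Here $V$ has basis $y_1,p_1,y_2,\dots,p_{N-1},y_N$, and $V'$ has basis $x_1,z,x_2,\dots,z^{N-1},x_N$. The first and last summands are trivial modules.

\smallskip\noindent\emph{Step 2: the summand $V$.}
Grade $H$ by the number of letters $x$. Up to nonzero scalars, the nonzero actions of $x$ and $y$ on the basis of $V$ are
\[
y_1\xrightarrow{\ x\ }p_1\xrightarrow{\ y\ }y_2\xrightarrow{\ x\ }\cdots
\xrightarrow{\ x\ }p_{N-1}\xrightarrow{\ y\ }y_N.
\]
So $h(V,x)$ is spanned by $y_N$, of degree $N-1$, and $h(V,y)$ is spanned by $y_1$, of degree $0$. By Proposition~\ref{prop:criterion}, $V$ is not algebraic. Hence $H_{\ad}$ is not algebraic.

\smallskip\noindent\emph{Step 3: the Frobenius form.}
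Let $\lambda:H\to k$ take the coefficient of $(xy)^N$ in the basis of Proposition~\ref{prop:H}; it vanishes on $B\gamma$ for $\gamma\ne1$. It is $H$-linear on $H_{\ad}$ by \eqref{eq:decomposition}.

The coproduct preserves word length, so $(\id\otimes\lambda)\Delta$ vanishes in lengths less than $2N$. In $\Delta((xy)^N\gamma)$, the only term whose second factor has length $2N$ is $t^N\gamma\otimes(xy)^N\gamma$. Since $t^N=1$, we get $h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for all $h$. Thus $\lambda:A\to k$ is a morphism in $\mathcal Z$ and a nonzero integral on $H$. By the Larson--Sweedler theorem \cite{LS}, the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate. This makes $A$ a Frobenius algebra in $\mathcal Z$; see \cite[\S2.2]{GP}.
\end{proof}

\subsection{Characteristic two}
The algebra $H_2$ is defined over every field of characteristic different from two. The next example covers the remaining fields.

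\begin{example}\label{ex:two}
Let $\operatorname{char}k=2$ and $R=k[x,y]/(x^2,y^2)$, with $x,y$ primitive of degrees $1$ and $0$. Let $W=R/(xy)$. Then $h(W,x)$ is spanned by $y$ and $h(W,y)$ is spanned by $x$. So $W$ is not algebraic, by Proposition~\ref{prop:criterion}.

Let $\Lambda=\operatorname{Sym}(W)/(w^2:w\in W)$, with $W$ primitive and with $x,y$ acting by derivations. The smash product $K=\Lambda\#R$ is the restricted enveloping algebra of $W\rtimes(kx\oplus ky)$, and has dimension $32$. The $R$-module $K\otimes_Rk\cong\Lambda$ has $W$ as its summand of polynomial degree one. By Proposition~\ref{prop:kadison}, $R\subset K$ has infinite depth.
\end{example}

\section{Small quantum groups}\label{sec:quantum}

In this section $k=\mathbb C$, and $q$ has odd order $\ell\ge3$. The small quantum group $u_q(\fsl_m)$ has the usual generators $E_i,F_i,K_i$, $1\le i<m$, with $E_i^\ell=F_i^\ell=0$, $K_i^\ell=1$ and $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$. Its natural module has a basis $v_1,\dots,v_m$ with $E_iv_{i+1}=v_i$ and $F_iv_i=v_{i+1}$. The parity argument of Proposition~\ref{prop:criterion} is not available here. We replace it by the connectedness of $\mathrm{SL}_3(\mathbb C)$.

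\subsection{Jordan types on direct summands}
Put $u=u_q(\fsl_3)$, and let $\mathbf U\supset u$ be Lusztig's algebra of divided powers, with $K_i^\ell=1$. Its modules are taken to be finite-dimensional and of type one. We use the following results of Lusztig.

\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The Frobenius map $\mathbf U\to U(\fsl_3)$ is a surjection of Hopf algebras. It sends $E_i^{(a)}$ to $e_i^{a/\ell}/(a/\ell)!$ when $\ell\mid a$ and to $0$ otherwise, and similarly for $F_i^{(a)}$. For each $\mathbf U$-module, the space of $u$-invariants is a $\mathbf U$-submodule on which the action factors through this map \cite[\S8]{LusztigRoots}.
\item Every $\mathbf U$-module has natural invertible operators $T_1,T_2$. On vectors whose weight has value $\mu$ on the $i$th simple coroot,
\[
T_i=\sum_{b-a-c=\mu}(-1)^bq^{\,b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}.
\]
The operator $T=T_1T_2$ satisfies $TE_1=E_2T$ \cite[\S\S5.2, 37.1, 39.2]{LusztigBook}.
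\item On a tensor product, $T_i$ and $T_i\otimes T_i$ differ by composition with $\sum_{a\ge0}c_aF_i^{(a)}\otimes E_i^{(a)}$. Here $c_0=1$, and $c_a$ is a multiple of $\prod_{j=1}^a(q^j-q^{-j})$ \cite[\S5.3]{LusztigBook}.
\end{enumerate}

\begin{lemma}\label{lem:jordan}
Let $M$ be a $\mathbf U$-module, and let $W$ be a direct summand of its restriction to $u$. Then $E_1$ and $E_2$ have the same Jordan type on $W$.
\end{lemma}
\begin{proof}
The algebra $L=\End_u(M)$ is the space of $u$-invariants of the $\mathbf U$-module $\End_{\mathbb C}(M)$. Composition and evaluation are $\mathbf U$-linear. By (L1), $\fsl_3$ therefore acts on $L$ by derivations, and this action integrates to an action of $\mathrm{SL}_3(\mathbb C)$ by algebra automorphisms.

On $L$, only multiples of $\ell$ contribute to the sum in (L2). As $\ell$ is odd, the sum becomes $\exp(e_i)\exp(-f_i)\exp(e_i)$. So $T$ acts on $L$ as an element $g\in\mathrm{SL}_3(\mathbb C)$.

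In (L3) we have $c_a=0$ for $a\ge\ell$, while $F_i^{(a)}$ kills $L$ for $0<a<\ell$. Hence $T$ acts on $L\otimes M$ as $T\otimes T$. Naturality with respect to evaluation $L\otimes M\to M$ gives
\[
T\circ\varphi=(g\cdot\varphi)\circ T\qquad(\varphi\in L).
\]
Write $W=pM$ for an idempotent $p\in L$. Then $T(W)=(g\cdot p)M$. Since $\mathrm{SL}_3(\mathbb C)$ is connected, $p$ and $g\cdot p$ are joined by a path of idempotents, so they are conjugate in $L$. Thus $T(W)\cong W$ as $u$-modules. Finally $T:W\to T(W)$ intertwines $E_1$ with $E_2$.
\end{proof}

\subsection{Tensor powers of the natural module}
\begin{proposition}\label{prop:natural}
The natural module $V$ of $u_q(\fsl_3)$ is not algebraic.
\end{proposition}
\begin{proof}
Grade $u$ and $M=V^{\otimes n}$ by the value of the weight on the first simple coroot. The generators $E_1,F_1,E_2,F_2$ have degrees $2,-2,-1,1$, and $v_1,v_2,v_3$ have degrees $1,-1,0$. Call a module \emph{$E_i$-free} if it is free over $\mathbb C[E_i]/(E_i^\ell)$.

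\smallskip\noindent\emph{Step 1: the nonfree blocks of $E_1$ lie near degree zero.}
Restrict to the copy of $u_q(\fsl_2)$ with index $1$. For $0\le j<\ell$, let $L(j)$ be its graded simple module with degrees $j,j-2,\dots,-j$. Then $V=L(1)\oplus L(0)$, and the Clebsch--Gordan rule gives
\[
L(j)\otimes L(1)\cong L(j+1)\oplus L(j-1)\qquad(1\le j\le\ell-2).
\]
The module $L(\ell-1)$ is $E_1$-free. Being $E_1$-free is the same as being projective over the Hopf subalgebra generated by $E_1$ and $K_1$, so this property is preserved by tensoring with any module. By induction on $n$, $M$ is the direct sum of a graded $E_1$-free module and of modules $L(j)$ with $j\le\ell-2$. Hence every nonfree graded Jordan block of $E_1$ on $M$ lies in degrees at most $\ell-2$. By the Krull--Schmidt theorem, the same holds for every graded summand of $M$.

\smallskip\noindent\emph{Step 2: the summand that contains the top degree.}
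The top degree of $M$ is $n$, and $M_n$ is spanned by $v=v_1^{\otimes n}$. Decompose $M$ into indecomposable graded $u$-modules, and let $W$ be the summand containing $v$. We have $E_2v=0$. We also have $v\notin E_2M$, because $E_2$ lowers the degree. So $W$ is not $E_2$-free.

The module $M$ extends to $\mathbf U$, so Lemma~\ref{lem:jordan} shows that $W$ is not $E_1$-free. By Step~1, $W$ is nonzero in some degree at most $\ell-2$. It is also nonzero in degree $n$. By Lemma~\ref{lem:graded}, $W$ is indecomposable and $\dim W>(n-\ell)/2$. These dimensions are unbounded.
\end{proof}

\subsection{Proof of the depth theorem}
\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Part (i) follows from Proposition~\ref{prop:adjoint}, Corollary~\ref{cor:adjoint} and \eqref{eq:adjunction}. The case $N=2$, together with Example~\ref{ex:two}, gives an inclusion of infinite depth over every field.

For (ii), let $K=u_q(\fsl_m)$, and let $R=u_q(\fsl_r)$ be generated by the elements with indices less than $r$. Put $i=r-2$ and $j=r-1$, and let $u\subset R$ be the copy of $u_q(\fsl_3)$ with these two indices. Consider
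\[
w=E_r\otimes1\in K\otimes_Rk.
\]
It is an eigenvector for $K_i$ and $K_j$. It is killed by $F_i$, $F_j$ and $E_i$, which commute with $E_r$. The Serre relation between $E_j$ and $E_r$ gives $E_j^2w=0$. The Serre relations between $E_i$ and $E_j$ then give
\[
E_i^2E_jw=0,\qquad (q+q^{-1})E_jE_iE_jw=0.
\]
Since $q+q^{-1}\ne0$, the module $uw$ is spanned by $w$, $E_jw$ and $E_iE_jw$.

In the natural $K$-module, $R$ acts trivially on $v_{r+1}$. So $h\otimes1\mapsto hv_{r+1}$ is a well-defined $K$-linear map on $K\otimes_Rk$. It sends the three vectors above to $v_r,v_{r-1},v_{r-2}$, whose span is a direct summand over $u$ isomorphic to $V$. It follows that $uw\cong V$ is a direct summand of the $u$-module $K\otimes_Rk$. By Proposition~\ref{prop:natural}, $K\otimes_Rk$ is not algebraic over $u$, and hence not over $R$. Proposition~\ref{prop:kadison} completes the proof.
\end{proof}

\section{A twist that changes the antipode}\label{sec:twist}

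We return to the algebra $U=U_N$, with $q$ of order $N$.

\begin{proposition}\label{prop:twist}
The element $J=1\otimes1+e\otimes x$ is a twist of $U$, and
\[
S_J^2=\Ad(\sigma t^{-1}).
\]
\end{proposition}
\begin{proof}
The inverse of $J$ is $1\otimes1-e\otimes x$, and the counit conditions are clear. Using $e^2=x^2=0$, we expand the two sides of \eqref{eq:twist}:
\begin{align*}
(J\otimes1)\,(\Delta\otimes\id)(J)
&=1+e\otimes x\otimes1+1\otimes e\otimes x+e\otimes(\sigma+xe)\otimes x,\\
(1\otimes J)\,(\id\otimes\Delta)(J)
&=1+e\otimes x\otimes1+1\otimes e\otimes x+e\otimes(\sigma t+ex)\otimes x.
\end{align*}
They agree by \eqref{eq:U}. From \eqref{eq:twisted-antipode} and \eqref{eq:S} we get
\[
Q=1+ex\sigma t^{-1},\qquad
S(Q)=1+(\sigma t)(x\sigma t^{-1})(-e\sigma)=1+xe\sigma.
\]
The element $t$ commutes with $Q$, and
\[
tQ=t+ex\sigma=t+(xe+\sigma-\sigma t)\sigma=1+xe\sigma=S(Q).
\]
Therefore
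\[
S_J^2=\Ad\bigl(QS(Q)^{-1}\bigr)\circ S^2=\Ad(t^{-1})\circ\Ad(\sigma).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:orders}
If $\operatorname{char}k\ne2$, then $S$ has order $4$ and $S_J$ has order $2\lcm(2,N)$.
\end{corollary}
\begin{proof}
An odd power of an antipode is an anti-automorphism. It cannot be the identity, because $U$ is not commutative. The automorphism $S^2=\Ad(\sigma)$ has order two. The automorphism $S_J^2$ fixes $\Gamma$ and multiplies $x,e,y$ by $-1,-1,-q^{-1}$, respectively. Its $j$th power is the identity exactly when $j$ is even and $q^j=1$.
\end{proof}

\begin{example}
Over $\mathbb C$, the algebra $U_3$ has dimension $144$, and the two antipodes have orders $4$ and $12$. The basis of $B$ has $2,4,4,2$ words with $0,1,2,3$ letters $y$, respectively. Since $S_J^4=\Ad(t)$, we find
\[
\Tr(S^4)=144,\qquad \Tr(S_J^4)=12\,(2+4q+4q^2+2q^3)=0.
\]
\end{example}

\section{Traces and algebras of depth two}\label{sec:traces}

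In this section $k=\mathbb C$. An operator of finite order on a complex vector space has trace equal to the dimension only if it is the identity.

\subsection{Exponents divisible by three}
These exponents need a second example, for which we use two published results. Let $G$ be a finite abelian group. Let $X=\mathbb Cx_1\oplus\mathbb Cx_2$ be a Yetter--Drinfeld module over $G$, where $x_i$ has degree $g_i$ and character $\chi_i$. Put $q_{ij}=\chi_j(g_i)$. Let $H(X)$ be the bosonization over $G$ of the Nichols algebra of $X$. It is generated by $G,x_1,x_2$, and $S^2(x_i)=q_{ii}^{-1}x_i$.

\begin{enumerate}[label=\textup{(N\arabic*)}]
\item Let $\zeta$ be a primitive twelfth root of unity. If $q_{11}=\zeta^4$, $q_{22}=\zeta^8$ and $q_{12}q_{21}=\zeta^9$, then $H(X)$ is finite-dimensional. This diagram appears in \cite[Table~1]{Heckenberger} and has type $\mathfrak{ufo}(7)$ in \cite{AA}.
\item Suppose that $H(X)$ is finite-dimensional. Let $a\ge0$ be least such that
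\[
(1+q_{11}+\dots+q_{11}^{a})(1-q_{11}^{a}q_{12}q_{21})=0.
\]
Let $X'$ be the reflection of $X$, with data $(g_1^{-1},\chi_1^{-1})$ and $(g_1^{a}g_2,\chi_1^{a}\chi_2)$. Then $\dim H(X')=\dim H(X)$, and the two Hopf algebras have tensor equivalent categories of Yetter--Drinfeld modules \cite{HS,BLS}.
\end{enumerate}

\begin{proposition}\label{prop:three}
There are complex Hopf algebras $K,K'$ of the same dimension, with $\Rep(K)\simeq\Rep(K')$ as tensor categories, whose squared antipodes have orders $3$ and $6$.
\end{proposition}
\begin{proof}
Realize the data of (N1) over $G=(\mathbb Z/12)^2$. Both $q_{11}$ and $q_{22}$ have order three. In (N2) we have $a=2$, and so
\[
q'_{11}=q_{11},\qquad q'_{22}=q_{11}^4(q_{12}q_{21})^2q_{22}=\zeta^{42}=-1.
\]
Thus $S^2$ has order $3$ on $H(X)$ and order $6$ on $H(X')$. A double $D(H)$ is generated by its Hopf subalgebras $H$ and $H^{*\mathrm{cop}}$, so its squared antipode has the same order as that of $H$. Take $K=D(H(X))$ and $K'=D(H(X'))$.
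\end{proof}

\begin{lemma}\label{lem:wreath}
Let $n$ be odd. If $\Tr(S^n)$ is a gauge invariant, then so is $\Tr(S^{2n})$.
\end{lemma}
\begin{proof}
For a Hopf algebra $K$, form $\widetilde K=(K\otimes K)\rtimes\langle\pi\rangle$, where $\pi$ is a grouplike element of order two that exchanges the factors. The category $\Rep(\widetilde K)$ is the equivariantization of $\Rep(K)\boxtimes\Rep(K)$ under the exchange of factors. It therefore depends only on $\Rep(K)$. Since $n$ is odd,
\[
S^n\bigl((a\otimes b)\pi\bigr)=(S^nb\otimes S^na)\pi.
\]
Consequently
\[
\Tr_{\widetilde K}(S^n)=\Tr_K(S^n)^2+\Tr_K(S^{2n}),
\]
and the assertion follows.
\end{proof}

\subsection{Proof of the antipode theorem}
\begin{proof}[Proof of Theorem~\ref{thm:antipode}]
The first assertion is Corollary~\ref{cor:orders}.

For (i), let $K=U_{m_1/2}\otimes\dots\otimes U_{m_s/2}$, and twist only its $i$th factor. By Corollary~\ref{cor:orders}, the antipode has order $m_i$ on that factor and order $4$ on the others. So it has order $m_i$. Each of these twists is the Hopf algebra of a fiber functor on $\Rep(K)$.

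For (ii), suppose first that $4\mid n$, and choose $N>n$. On $U_N$ we have $S^n=\id$ and $S_J^n\ne\id$, so the traces differ. Suppose next that $n=6j$ with $j$ odd. In Proposition~\ref{prop:three}, $S^n$ is the identity on $K$ and is not the identity on $K'$, so the traces again differ. The remaining case is $n=3j$ with $j$ odd. It follows from the preceding case and Lemma~\ref{lem:wreath}.
\end{proof}

\subsection{The depth-two formulation}
\begin{corollary}\label{cor:depth-two}
Let $m_1,\dots,m_s$ be positive multiples of four. There is a complex finite tensor category $\C$ with connected tensor-generating Frobenius algebras $A_1,\dots,A_s$ of depth two such that $A_i$ is the regular comodule algebra of a Hopf algebra whose antipode has order $m_i$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:antipode}(i), there are tensor equivalences $\C\simeq\Rep(K_i)$, where the antipode of $K_i$ has order $m_i$. We have $\Rep(K_i)\simeq\Corep(K_i^{*\mathrm{cop}})$, the category of left comodules, and the antipode of $K_i^{*\mathrm{cop}}$ also has order $m_i$. Its regular comodule algebra is connected, Frobenius, tensor-generating and of depth two by \cite[\S\S6 and~7.1]{GP}. Let $A_i$ be the corresponding algebra in $\C$.
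\end{proof}

\end{document}
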